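\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\tb}{\bar{\mathfrak t}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\sss}{{\mathfrak s}}
\newcommand{\DD}{{\mathbf D}}
\newcommand{\NN}{{\mathbf N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ad}{\on{ad}}
\newcommand{\av}{\on{av}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\Sym}{\on{Sym}}
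\newcommand{\GL}{\on{GL}}
\newcommand{\SL}{\on{SL}}
\newcommand{\pol}{{\rm pol}}

\begin{document}

\title[The generation conjecture in higher level]{The elliptic generation
conjecture fails in higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez's generation conjecture predicts that the modular group and the
Grothendieck--Teichm\"uller group account for all symmetries of the tower of
elliptic braid Lie algebras. We show that its analogue in level $N$ is false for
$N=5$ and for every $N\geq7$, even if arbitrary symmetries normalizing the modular
monodromy are allowed. We obtain one new symmetry for each pair consisting of a
nontrivial even Dirichlet character modulo $N$ and an element of a basis of cusp
forms for $\SL_2(\ZZ)$. The symmetries are built from the Voronoi complex of
$\GL_4(\ZZ)$. They are detected by Eisenstein cohomology classes, which we extend
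from polynomial coefficients to rational functions.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Drinfeld (\cite{Dr}) turned the relations satisfied by the monodromy of the KZ
equations into the definition of an associator. Associators form a torsor under a
group of symmetries of the tower of infinitesimal braid Lie algebras. This group
contains the motivic Galois group of mixed Tate motives over $\ZZ$ (\cite{Br1}).
By the recent proofs of the Deligne--Drinfeld conjecture (\cite{OAI}; see also
\cite{Wi,Hi}), it contains nothing else.

In genus one the curve has a modulus, which gives a second source of symmetries.
The universal KZB connection of Calaque, Enriquez and Etingof (\cite{CEE}; see also
\cite{LR}) describes them by derivations of the elliptic braid Lie algebras. These
are an $\mathfrak{sl}_2$-triple $X,d,\Delta_0$ and one derivation $\delta_{2m}$ for
each Eisenstein series. Enriquez (\cite{En}) introduced the Lie algebra of all
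symmetries in genus one, which is an extension of the genus zero Lie algebra. His
generation conjecture (\cite{En}, Conjecture 10.1) says that the kernel is
generated by the above derivations. It is known in length three (\cite{CLZ}). The
motivic side of this picture is developed in \cite{HM}.

Calaque and Gonzalez (\cite{CG1,CG2}; see also \cite{Hop}) extended the connection,
the associators and their symmetry group to elliptic curves with level structure.
In level $N$, let $\rr_N$ be the Lie algebra of symmetries which are trivial in
genus zero. Let $\bb_N\subset\rr_N$ be generated by $\mathfrak{sl}_2$ and all the
Eisenstein derivations. Enriquez's conjecture is the equality $\rr_1=\bb_1$. For
$N>1$ one should also allow for Galois symmetries related to $\QQ(\mu_N)$. Galois
symmetries normalize geometric monodromy. The weakest natural form of the
conjecture in level $N$ is therefore that $\rr_N$ normalizes $\bb_N$. We show that
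even this is false.

Let $S_k$ be the space of cusp forms of weight $k$ for $\SL_2(\ZZ)$. Let
$\epsilon(N)$ be the number of nontrivial even Dirichlet characters modulo $N$; it
is positive exactly when $N=5$ or $N\geq 7$.

\begin{main}
For every even $k\geq12$, the Lie algebra $\rr_N$ contains a space of dimension
$\epsilon(N)\dim S_k$, consisting of elements of bidegree $(k,4)$ which commute
with $X$, whose intersection with the normalizer of $\bb_N$ is zero. In particular,
if $N=5$ or $N\geq7$, the normalizer of $\bb_N$ has infinite codimension in
$\rr_N$.
\end{main}

The first example comes from Ramanujan's $\Delta$ and the Legendre symbol modulo
$5$. In the language of \cite{CG2}, the theorem produces infinitely many
independent deformations of the KZB associator which preserve all the associator
equations and the underlying Drinfeld associator. They come neither from varying
the curve nor from Galois symmetries. We do not settle Enriquez's conjecture
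itself, or its analogue for $N=2,3,4,6$. The theorem shows that a proof of the
conjecture has to use something special to small levels.

The Lie algebra $\rr_N$ is defined in Section \ref{s:1}. In Section \ref{s:2}, we
attach a symmetry to every polynomial solution of two linear equations. We also
recall that elements of $\bb_N$ are represented by Ihara brackets of functions of
one variable, among them a function with a double pole. In level one this
description is standard (see \cite{Br3}).

In Section \ref{s:3}, we solve the two equations using classes in
$H_3(\GL_4(\ZZ),M\otimes\det)$, where $M$ is a module of polynomials. If the
resulting symmetry lies in $\bb_N$, the class vanishes after $M$ is enlarged to a
module $M^\pol$ of rational functions. The link between the Ihara bracket and
Voronoi complexes is due to Goncharov (\cite{Go1}; for rank four, \cite{Go2},
Theorem 4.11). We prove the variant that we need.

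Section \ref{s:4} contains the main new step. From a cusp form and a character we
construct an Eisenstein class, by Harder's method (\cite{Ha}). We prove that if the
character is nontrivial, this class extends from $M$ to $M^\pol$. For the trivial
character, the cuspidal part of $H^3$ was found by Horozov (\cite{Hor}); it
parallels Brown's exceptional elements in depth four (\cite{Br2}), which suggested
our construction. The theorem is proved in Section \ref{s:5}.

All vector spaces are over $\CC$.

\section{The Lie algebra of symmetries} \label{s:1}

\subsection{The Lie algebras $\tb^\Gamma_{1,n}$}

Set $\Gamma:=(\ZZ/N\ZZ)^2$. Following \cite{CG1}, let $\tb^\Gamma_{1,n}$ have
generators $x_i,y_i$ and $t_{ij}^\alpha=t_{ji}^{-\alpha}$, where
$i\neq j\in\{1,\dots,n\}$ and $\alpha\in\Gamma$, and relations
\begin{gather*}
\sum_ix_i=\sum_iy_i=0,\quad [x_i,x_j]=[y_i,y_j]=0,\quad
[x_i,y_j]=\sum_\alpha t_{ij}^\alpha,\\
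[x_k,t^\alpha_{ij}]=[y_k,t_{ij}^\alpha]=[t_{ij}^\alpha,t_{kl}^\beta]=0,\quad
[t_{ij}^\alpha,t_{ik}^{\alpha+\beta}+t_{jk}^\beta]=0
\end{gather*}
for distinct $i,j,k,l$. The generators $x_i,y_i,t_{ij}^\alpha$ have bidegrees
$(1,0),(0,1),(1,1)$.

An element $(\gamma_i)\in\Gamma^n$ acts by fixing $x_i,y_i$ and sending
$t_{ij}^\alpha$ to $t_{ij}^{\alpha+\gamma_i-\gamma_j}$. Set
${\bf A}_n:=U(\tb_{1,n}^\Gamma)\rtimes\Gamma^n$. A map
$\phi:\{1,\dots,m\}\to\{1,\dots,n\}$ induces $\phi^*:{\bf A}_n\to{\bf A}_m$. It
replaces each index $i$ of a generator by a sum over $\phi^{-1}(i)$, and sends
$(\gamma_i)$ to $(\gamma_{\phi(i')})$.

\begin{definition}
A symmetry is a family of derivations $\DD$ of the algebras ${\bf A}_n$, $n\geq1$,
which commutes with all maps $\phi^*$, annihilates all $t_{ij}^0$, preserves
$\tb_{1,n}^\Gamma$, and satisfies $\DD(\gamma)\gamma^{-1}\in\tb_{1,n}^\Gamma$ for
$\gamma\in\Gamma^n$. We denote by $\rr_N$ the Lie algebra spanned by the
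bihomogeneous symmetries.
\end{definition}

This is the infinitesimal form of the operadic definition in \cite{CG2}. The
condition $\DD(t^0_{ij})=0$ expresses triviality in genus zero. The
$\mathfrak{sl}_2$-triple in $\rr_N$ annihilates $\Gamma^n$ and all $t_{ij}^\alpha$,
and acts by
$$
X:(x_i,y_i)\mapsto(0,x_i),\quad d:(x_i,y_i)\mapsto(x_i,-y_i),\quad
\Delta_0:(x_i,y_i)\mapsto(y_i,0).
$$

\subsection{Functions and the Ihara bracket}

Set $R:=\CC[\Gamma]\otimes\CC[u]$. This is the algebra of polynomial functions on
the group $A:=\Gamma^\vee\times\CC$, whose points we write as $a=(\xi,u)$. We
identify $\Gamma^\vee$ with $(\ZZ/N\ZZ)^2$. Denote by $t\in R$ the constant
function $1$, and set $e:=\sum_{\gamma\in\Gamma}\gamma$. The function $e$ is
supported on $\xi=0$.

Let $\cF_m$ be the space of rational functions on $A^m$. We write the arguments of
$F\in\cF_m$ as $a_i=z_i-z_{i-1}$, and use the notation $F(z_0,\dots,z_m)$. The
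space $\cF:=\oplus_{m\geq1}\cF_m$ is an associative algebra with product
$$
(FF')(z_0,\dots,z_{p+q})=F(z_0,\dots,z_p)F'(z_p,\dots,z_{p+q}).
$$
It contains the free Lie algebra $\Lie(R)\subset\oplus_mR^{\otimes m}$. For
$r\in R$, we set $r\cdot F:=r(z_m-z_0)F$. We write $\bar F$ for $F$ with all
arguments negated, and call $F$ {\em even} if $\bar F=F$. We call $F$ {\em cyclic}
if it is invariant under cyclic permutations of $z_0,\dots,z_m$. For $m=1$ the two
notions coincide.

For $\psi\in\cF_p$, define a derivation $D_\psi$ of $\cF$ by
\begin{align*}
(D_\psi F)(z_0,\dots,z_{p+q}):=\sum_{i=0}^{q-1}&F(z_0,\dots,z_i,z_{i+p+1},\dots,z_{p+q})\\
&\times\big(\psi(z_{i+1},\dots,z_{i+p+1})-\psi(z_i,\dots,z_{i+p})\big).
\end{align*}
It commutes with the action of $R$, and $D_\psi(t)=[t,\psi]$. The Ihara bracket is
$$
\{\psi,\psi'\}:=D_\psi\psi'-D_{\psi'}\psi+[\psi,\psi'].
$$
We have $[D_\psi,D_{\psi'}]=D_{\{\psi,\psi'\}}$. Indeed, at a given point this
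identity involves finitely many values of the functions, so it suffices to check it
for polynomials. There both sides are $R$-linear derivations which agree on $t$.

If $\psi\in\cF_p$ and $\psi'\in\cF_q$ are cyclic, expanding the definition gives
\begin{equation}\label{neck}
\{\psi,\psi'\}=\sum_{\rm cyc}\big(\psi(z_0,\dots,z_p)\psi'(z_p,\dots,z_{p+q})
-\psi'(z_0,\dots,z_q)\psi(z_q,\dots,z_{p+q})\big),
\end{equation}
where the sum is over the cyclic permutations of $z_0,\dots,z_{p+q}$.

For $r=\gamma u^m$, set $r_{ij}:=(\ad x_i)^m(t_{ij}^\gamma)$. The maps
$r\mapsto r_{ij}$ and $r\mapsto\sum_{i\in I}r_{ij}$ extend to Lie algebra morphisms
$\Lie(R)\to\tb_{1,n}^\Gamma$, denoted by $F\mapsto F_{ij}$ and $F\mapsto F_{I,j}$.
We have $F_{ji}=\bar F_{ij}$, $[x_i,F_{ij}]=(u\cdot F)_{ij}$, $t_{ij}=t_{ij}^0$ and
$[x_i,y_j]=e_{ij}$.

\section{Construction of symmetries} \label{s:2}

\subsection{The Lie algebra $\qq$}

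Let $\qq$ have generators $r_{ij}=\bar r_{ji}$, linear in $r\in R$, for
$i\neq j\in\{1,2,3\}$, and relations
\begin{equation}\label{4T}
[g_{ij},(gh)_{ik}+h_{jk}]=0 .
\end{equation}
Here $g=\alpha\exp(su)$ and $h=\beta\exp(s'u)$ with $\alpha,\beta\in\Gamma$, and
the relation is expanded in the formal variables $s,s'$. The group $\Gamma^3$ acts
on $\qq$. So do three commuting derivations $x_i$, given by
$x_i(r_{ij})=(ur)_{ij}$ and $x_k(r_{ij})=0$. Any three distinct indices define a
morphism $\qq\to\tb_{1,n}^\Gamma$ compatible with these actions.

The relations (\ref{4T}) are equivalent to
\begin{equation}\label{act}
[g_{12},(gh)_{13}]=[(gh)_{13},h_{23}],\qquad[g_{12},h_{23}]=[h_{23},(gh)_{13}].
\end{equation}
These prescribe the action of each $r_{12}$ on each $r'_{13}$ and $r'_{23}$. Hence
$\qq=\qq^{(3)}\rtimes\Lie(R)_{12}$, where the ideal $\qq^{(3)}$ is freely generated
by $R_{13}\oplus R_{23}$. On $\qq^{(3)}$, the derivation $x_3$ is multiplication by
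minus the sum of the variables $u$. So $x_3$ is injective on $\qq^{(3)}$.
Likewise, $x_k$ is injective on the analogous ideal $\qq^{(k)}$.

\subsection{The Lie algebra $\sss$}

Let $\sss$ be spanned by the even cyclic elements $\psi\in\Lie(R)$ which satisfy,
in $\qq$,
\begin{gather}
\psi_{12}+\psi_{12,3}=\psi_{13}+\psi_{13,2},\label{P1}\\
[t,\psi]_{13}+[t,\psi]_{23}+[\psi_{12},t_{12,3}]=[t,\psi]_{12,3}.\label{P2}
\end{gather}
Acting on (\ref{P2}) by $x_3$ and by the third copy of $\Gamma$, we get
\begin{equation}\label{P2r}
(D_\psi r)_{13}+(D_\psi r)_{23}+[\psi_{12},r_{12,3}]=(D_\psi r)_{12,3}
\qquad(r\in R).
\end{equation}

\begin{lemma}\label{l:s}
(a) For $\psi\in\sss$, the formula $r_{ij}\mapsto(D_\psi r)_{ij}$ defines a
derivation $D_\psi$ of $\qq$.

(b) The space $\sss$ is closed under the Ihara bracket and contains the even
elements of $R$.
\end{lemma}

{\em Proof.} (a) The formula is compatible with $r_{ij}=\bar r_{ji}$ because $\psi$
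is even. It commutes with $\Gamma^3$ and the $x_i$, so it suffices to treat
(\ref{4T}) with $g=t$, that is, $[t_{12},r_{12,3}]=0$. By (\ref{P2r}), this
relation is sent to
$$
[[t_{12},\psi_{12}],r_{12,3}]+[t_{12},(D_\psi r)_{12,3}-[\psi_{12},r_{12,3}]].
$$
This is zero since $t_{12}$ commutes with every $F_{12,3}$.

(b) The bracket preserves evenness, and preserves cyclicity by (\ref{neck}).
Equation (\ref{P2r}) says that $F\mapsto F_{12,3}$ intertwines $D_\psi$ with
$D_\psi+\ad\psi_{12}$. Taking commutators gives (\ref{P2}) for $\{\psi,\psi'\}$.
If $c(\psi):=\psi_{12}+\psi_{12,3}$, the same intertwining property gives
$$
c(\{\psi,\psi'\})=D_\psi c(\psi')-D_{\psi'}c(\psi)+[c(\psi),c(\psi')].
$$
The right side is symmetric in the indices $2,3$, which proves (\ref{P1}).

Let $\varphi\in R$ be even. Then (\ref{P1}) is clear. By (\ref{act}),
$[\varphi_{12},t_{13}]=[t_{13},\varphi_{23}]$ and
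$[\varphi_{12},t_{23}]=[t_{23},\varphi_{13}]$, which gives (\ref{P2}).
\hfill\qed\medskip

\subsection{The symmetries $\DD_\psi$}

Let $\psi\in\sss\cap\cF_p$. We have
$$
D_\psi e=e(z_{p+1}-z_0)\big(\psi(z_1,\dots,z_{p+1})-\psi(z_0,\dots,z_p)\big).
$$
This vanishes when $z_{p+1}-z_0$ has nonzero component in $\Gamma^\vee$. By
cyclicity it also vanishes when $z_{p+1}=z_0$. So $D_\psi e=u\cdot\eta$ for a
unique $\eta\in\Lie(R)$. We have $\bar\eta=-\eta$ and $\gamma\cdot\eta=\eta$ for
$\gamma\in\Gamma$. Set $Y_{ij}:=\eta_{ji}=-Y_{ji}$.

\begin{proposition}\label{p:sym}
There is a derivation $D_\psi$ of ${\bf A}_n$ with
$$
D_\psi(\Gamma^n)=D_\psi(x_i)=0,\quad D_\psi(r_{ij})=(D_\psi r)_{ij},\quad
D_\psi(y_i)=\sum_{j\neq i}Y_{ij}.
$$
The derivations $\DD_\psi:=D_\psi+\ad c_n$, where
$c_n:=\sum_{j=2}^n\psi_{1\dots j-1,j}$, form a symmetry which commutes with $X$.
\end{proposition}

{\em Proof.} Write $D=D_\psi$. We first lift $\ad y_k$ to $\qq$. For
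$w\in\Lie(R)_{ij}$ there is a unique $y_k(w)\in\qq^{(k)}$ with
$$
x_ky_k(w)=-[e_{ik}+e_{jk},w],
$$
and it maps to $[y_k,w]\in\tb_{1,n}^\Gamma$. Indeed, both properties are preserved
by the recursion
\begin{gather*}
y_k(t_{ij}^\gamma)=0,\qquad y_k(x_iw)=x_iy_k(w)-[e_{ik},w],\\
y_k([w,w'])=[y_k(w),w']+[w,y_k(w')].
\end{gather*}
The recursion also shows that $y_k(w)$ lies in $\qq^{(i)}$ and $\qq^{(j)}$. We
claim that in $\qq$
\begin{gather}
[Y_{31}+Y_{32},t_{12}^\gamma]+y_3(Dt_{12}^\gamma)=0,\label{Y1}\\
Y_{31}+Y_{32}-y_3(\psi_{12})=\eta_{12,3},\label{Y2}\\
y_3(Y_{12})+y_1(Y_{23})+y_2(Y_{31})=0.\label{Y3}
\end{gather}
All terms lie in $\qq^{(3)}$, so it suffices to check these identities after
applying $x_3$. We have $x_3Y_{3j}=-De_{j3}$. Thus (\ref{Y1}) becomes
$-D[e_{13}+e_{23},t_{12}^\gamma]=0$, which holds by Lemma \ref{l:s}(a). Identity
(\ref{Y2}) becomes (\ref{P2r}) with $r=e$. The left side of (\ref{Y3}) becomes
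$$
[Y_{12},e_{13}+e_{23}]+y_1(De_{23})+[e_{13},Y_{23}]-y_2(De_{13})+[e_{23},Y_{31}].
$$
By (\ref{Y1}), $y_1(De_{23})=-[Y_{12}+Y_{13},e_{23}]$ and
$y_2(De_{13})=-[Y_{21}+Y_{23},e_{13}]$, so this sum is zero.

We now check the relations of $\tb_{1,n}^\Gamma$. The last relation is preserved by
Lemma \ref{l:s}(a), and $[y_k,t_{ij}^\gamma]=0$ is preserved by (\ref{Y1}). Using
$\sum_ky_k=0$, the image of $[y_i,y_j]$ is
$$
\sum_{k\neq i,j}\big([y_k,Y_{ij}]+[y_i,Y_{jk}]+[y_j,Y_{ki}]\big),
$$
which vanishes by (\ref{Y3}). The other relations, and the commutation with
$\Gamma^n$, are immediate from the properties of $\eta$.

The element $c_n$ is invariant under the transposition $(1,2)$ because $\psi$ is
even. It is invariant under $(j,j+1)$ for $j\geq2$ by (\ref{P1}), with the index
$1$ replaced by $\{1,\dots,j-1\}$. So $\DD_\psi$ commutes with permutations. It
clearly commutes with the deletion of the last index.

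Let $\phi^*$ be the map which replaces the index $1$ by $\{1,2\}$. Then
$(D+\ad\psi_{12})\phi^*=\phi^*D$. On the $r_{ij}$ this follows from (\ref{P2r}). On
the $y_j$ with $j\neq1$ it is (\ref{Y2}), and on $y_1$ it then follows from
$\sum_jy_j=0$. On the $x_i$ and $\Gamma^n$ both sides vanish. Since
$c_{n+1}=\psi_{12}+\phi^*c_n$, we get $\DD_\psi\phi^*=\phi^*\DD_\psi$. Every map
$\phi^*$ is a composite of these three types.

Finally, $\DD_\psi t_{12}=[t,\psi]_{12}+[\psi_{12},t_{12}]=0$, because $t_{12}$
commutes with the other terms of $c_n$. We have $[X,\DD_\psi]=0$ because $X$
annihilates the $x_i$ and the $r_{ij}$, and $D(x_i)=0$.
\hfill\qed\medskip

If $\psi\in\cF_p$ has degree $\nu$ in the variables $u$, then $\DD_\psi$ has
bidegree $(\nu+p,p)$.

\subsection{The Lie algebra $\bb_N$}

The {\em Eisenstein derivations} are the $\DD_\varphi$, where $\varphi\in R$ is
even. For $N=1$ and $\varphi=u^{2m}$, this is the derivation $[\delta_{2m}]$ of
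\cite{CEE}. In general, the $D_\varphi$ with
$\varphi=u^s\gamma+(-u)^s\gamma^{-1}$ are the derivations which occur in the
connection of \cite{CG1}. We let $\bb_N\subset\rr_N$ be generated by
$X,d,\Delta_0$ and all the $\DD_\varphi$.

\begin{lemma}\label{l:b}
Let $\psi\in\sss\cap\cF_4$. If $\DD_\psi\in\bb_N$, then $\psi$ is a linear
combination of Ihara brackets of four functions, each of which is either an even
element of $R$ or the function $e/u^2$.
\end{lemma}

{\em Proof.} Let $\mathfrak n$ be generated by $\Delta_0$ and the $\DD_\varphi$.
Since $[X,\DD_\varphi]=0$, we have $\bb_N=\CC X+\CC d+\mathfrak n$. The generators
of $\mathfrak n$ have second degree $1$. So $\DD_\psi$ is a linear combination of
brackets of four of them.

Form the Lie algebra $\CC x\ltimes\cF$ with $[x,F]=u\cdot F$. For $\theta\in\cF$ it
has the derivation $\DD'_\theta:=D_\theta+\ad\theta$, where $D_\theta x=0$. We have
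$[\DD'_\theta,\DD'_{\theta'}]=\DD'_{\{\theta,\theta'\}}$ and
$\DD'_\theta x=-u\cdot\theta$. Consider the morphism
$$
j:\tb_{1,2}^\Gamma\to\CC x\ltimes\cF,\qquad x_1\mapsto x,\quad
y_1\mapsto-e/u,\quad r_{12}\mapsto r.
$$
We claim that $j\DD_\theta=\DD'_\theta j$ for $\theta\in\sss$, and that
$j\Delta_0=\DD'_{e/u^2}j$. On $x_1$ this is clear. On $t_{12}^\gamma$ the first
identity is clear. The second one reads
$$
\gamma(a_1+a_2)(\theta(a_2)-\theta(a_1))+\theta(a_1)\gamma(a_2)
-\gamma(a_1)\theta(a_2)=0
$$
for $\theta=e/u^2$, which holds because $\theta$ is supported on $\xi=0$. On $y_1$
both identities then follow from $[x_1,y_1]=-e_{12}$ and the injectivity of
$\ad x$ on $\cF$.

It remains to evaluate the above expression of $\DD_\psi$ on $x_1$ and apply $j$.
\hfill\qed\medskip

\section{Symmetries from the Voronoi complex} \label{s:3}

\subsection{Reminders}

Let $V$ be a lattice of rank $n\leq4$. The Voronoi decomposition consists of cones
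in $\Sym^2V_\RR$ spanned by squares of primitive vectors. We call such a cone a
{\em cell} if it contains a positive definite element. Let $C_m(V)$ be spanned by
the oriented cells of dimension $m$. The boundary $\partial$ discards the faces
which are not cells. Each $C_m(V)$ is a projective $\GL(V)$-module, since
stabilizers are finite. We use the following classical facts (\cite{LS}; for (V3)
see also \cite{Go2}, Lemma 4.13).

(V1) $H_m(C(V))=0$ for $m\neq n$. This is a form of the Solomon--Tits theorem.

(V2) For a $\GL(V)$-module $M$, passing to dual cells gives a natural isomorphism
$$
H^m\big(\Hom_{\GL(V)}(C(V),M)\big)\simeq
H_{n(n+1)/2-m}(\GL(V),M\otimes{\det}^{n+1}).
$$

(V3) Call $z_0,\dots,z_n$ an {\em affine basis} if the $z_i-z_{i-1}$ form a basis
of $V$. The cells of dimension $m\leq8$ are the simplicial cones spanned by the
$(z_i-z_j)^2$, where $z_0,\dots,z_n$ is an affine basis and $\{i,j\}$ runs over the
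edges of a connected simple graph on $\{0,\dots,n\}$ with $m$ edges.

We write such a cell as a product $[v_1]\cdots[v_m]$ of anticommuting factors
$[v]=[-v]$. It is {\em decomposable} if it is a product of cells of $V_1$ and $V_2$
for some splitting $V=V_1\oplus V_2$. This happens exactly when the graph has a cut
vertex. Decomposable cells span a subcomplex of $C(V)$; we denote the quotient by
$I(V)$, and set $\cS(V):=H_{2n-1}(I(V))$.

\subsection{The space $\cS(V)$}

For an affine basis, define $T(z_0,z_1):=[z_1-z_0]$ and
$$
T(z_0,\dots,z_n):=[z_n-z_0]\sum_{p=1}^{n-1}T(z_0,\dots,z_p)T(z_p,\dots,z_n)
\in C_{2n-1}(V).
$$
This is a sum over the triangulations of the polygon $z_0,\dots,z_n$. Choose any
triangle of a triangulation. The corresponding term is the product, in cyclic
order, of three factors of odd degree attached to the sides of this triangle.
Indeed, if a diagonal $s$ separates the factors $P,Q$ from $P',Q'$, then
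$PQ(sP'Q')=sPQP'Q'=P'Q'(sPQ)$. So $T$ is cyclically invariant. The flipped
triangulation gives $s'QP'Q'P=-s'PQP'Q'$. Hence the terms of $\partial T$ which
omit a diagonal cancel, and
\begin{equation}\label{dT}
\partial T(z_0,\dots,z_n)=\sum_{\rm cyc}\sum_{p=1}^{n-1}
T(z_0,\dots,z_p)T(z_p,\dots,z_n).
\end{equation}
In particular, $T$ is a cycle of $I(V)$.

\begin{lemma}\label{l:I}
We have $H_m(I(V))=0$ for $m<2n-1$, and $\cS(V)$ is spanned by the classes of the
$T(z_0,\dots,z_n)$.
\end{lemma}

{\em Proof.} This is clear for $n\leq2$. Let $n=3$. Then $I_4$ is spanned by the
squares, given by $v_0,\dots,v_3$ with sum zero. The space $I_5$ is spanned by the
squares with one of the three diagonals $v_0+v_i$. So $\partial:I_5\to I_4$ is
onto, and its kernel is spanned by differences of two diagonals of the same square.
These are the $T$'s.

Let $n=4$. The graphs on five vertices without a cut vertex and with at most seven
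edges are the following. With five edges, there is the pentagon. With six, there
are the pentagon with a diagonal, and $K_{2,3}$. With seven, there are the
triangulated pentagon, $K_{1,1,3}$, and $K_4$ with one edge subdivided.

Fix a pentagon cell, given by $v_0,\dots,v_4$ with sum zero. Its possible diagonals
are the ten vectors $v_i+v_j$. Two of them form a triangulation exactly when the
pairs $\{i,j\}$ are disjoint. So the pentagon, together with these $6$-cells and
$7$-cells, spans a subcomplex of $I(V)$ isomorphic to the augmented chain complex
of the Petersen graph. Different pentagon cells give disjoint subcomplexes. The
Petersen graph is connected. Its first homology is spanned by its twelve
$5$-cycles, which are the $T$'s of the cyclic orders on the $v_i$.

In $I(V)$, the boundary of a cell of type $K_{1,1,3}$ is a single cell of type
$K_{2,3}$. This is a bijection between the two types, since the omitted vector
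spans the intersection of the three planes given by the paths of length two. The
vanishing of $H_5$ and $H_6$ follows.

Finally, consider a subdivided $K_4$, and put back the edge that was subdivided.
The boundary of the resulting $8$-cell in $I(V)$ consists of the given cell,
triangulated pentagons and a cell of type $K_{1,1,3}$. So every $7$-cycle is
homologous to one without subdivided $K_4$'s. Such a cycle contains no cell of type
$K_{1,1,3}$, so it is a combination of $T$'s.
\hfill\qed\medskip

Let $I^{(2)}$ be the subquotient of $C(V)$ spanned by the products of exactly two
indecomposable cells. By Lemma \ref{l:I} and the K\"unneth formula, $\partial$
induces a map
$$
\delta:\cS(V)\to H_{2n-2}(I^{(2)})=\bigoplus_{V=V_1\oplus V_2}\cS(V_1)\wedge\cS(V_2),
$$
where the sum is over unordered splittings. It is given by (\ref{dT}).

\begin{lemma}\label{l:inj}
The map $\delta$ is injective for $n=2,3,4$.
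\end{lemma}

{\em Proof.} By (V1), $\cS(V)$ injects into $H_{2n-2}$ of the subcomplex of
decomposable cells. This space injects into $H_{2n-2}(I^{(2)})$, because a product
of three or more cells has dimension less than $2n-2$.
\hfill\qed\medskip

\subsection{Symbols}

The group $\GL_n(\ZZ)$ acts on $\cF_n$ through $A^n=\Hom(\ZZ^n,A)$. A {\em symbol}
of rank $n$ is an equivariant linear map $\kappa:\cS(\ZZ^n)\to\cF_n$. By transport
of structure it is defined for every lattice of rank $n$. By Lemma \ref{l:I} it is
determined by
$$
\psi_\kappa:=\kappa(T(z_0,\dots,z_n)),
$$
where $z_0,\dots,z_n$ is the standard affine basis. This function is even and
cyclic. The symbols of rank one are the even functions in $\cF_1$.

For symbols of total rank at most $4$, set
$\{\kappa,\kappa'\}:=(\kappa\wedge\kappa')\circ\delta$. Here
$(\kappa\wedge\kappa')(s\wedge s')=\kappa(s)\kappa'(s')-\kappa'(s)\kappa(s')$, and
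a symbol is zero on lattices of other ranks. By (\ref{neck}) and (\ref{dT}),
\begin{equation}\label{br}
\psi_{\{\kappa,\kappa'\}}=\{\psi_\kappa,\psi_{\kappa'}\}.
\end{equation}

\begin{proposition}\label{p:symb}
If $\kappa$ is a symbol of rank $4$ with values in $R^{\otimes4}$, then
$\psi_\kappa\in\sss$.
\end{proposition}

{\em Proof.} We must show that $\psi_\kappa$ is a Lie element and satisfies
(\ref{P1}) and (\ref{P2}). Each of these conditions is a finite set of equations
\begin{equation}\label{loc}
\sum_B\rho_B\,\psi(Ba)=0\qquad(a\in A^m),
\end{equation}
where $\rho_B\in\CC$, and $B$ runs over a finite set of integer $4\times m$
matrices of rank $4$. For the first condition, use the Dynkin projector. For the
other two, note that $U(\qq)$ is the tensor product of the tensor algebras of
$R_{13}\oplus R_{23}$ and $R_{12}$. Its part with $m$ letters is a finite sum of
copies of $R^{\otimes m}$. The reordering rules (\ref{act}) act on adjacent
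variables by sums of substitutions in $\GL_2(\ZZ)$.

Fix an equation (\ref{loc}). The rows of $B$ are a basis of a lattice
$\Lambda_B\subset\ZZ^m$. Let $T_B\in\cS(\Lambda_B)$ be the corresponding class, and
set $\zeta:=\sum_B\rho_BT_B\in\oplus_\Lambda\cS(\Lambda)$. For $\psi=\psi_\kappa$
the left side of (\ref{loc}) is $\kappa(\zeta)$. So it suffices to prove that
$\zeta=0$.

Let $w$ be a bracketing of four letters. By (\ref{br}), the symbol of
$w(\varphi_1,\dots,\varphi_4)$ is
$(\varphi_1\otimes\dots\otimes\varphi_4)\circ\delta^w$. Here $\delta^w$ is an
iterate of $\delta$, with values in the span of the ordered bases
$(\pm v_1,\dots,\pm v_4)$. By Lemma \ref{l:s}(b), this symbol annihilates $\zeta$
whenever the $\varphi_i$ are even elements of $R$. Evaluate at an injective
$a:\ZZ^m\to A$. Even elements of $R$ take arbitrary values on a finite subset of
$A/\pm1$, so $\delta^w\zeta=0$. A basis determines its lattice, and by Lemma
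\ref{l:inj} the maps $\delta^w$ are jointly injective on each $\cS(\Lambda)$. Hence
$\zeta=0$.
\hfill\qed\medskip

\subsection{Symbols and homology classes}

From now on $V=\ZZ^4$. For a $\GL(V)$-module $M$, set
$$
{\mathcal H}(M):=H^7\big(\Hom_{\GL(V)}(C(V),M)\big)=H_3(\GL(V),M\otimes\det).
$$
Call a $7$-cocycle $c$ {\em reduced} if it vanishes on decomposable cells. It then
induces an equivariant map $\kappa_c:\cS(V)\to M$.

\begin{proposition}\label{p:hom}
(a) If $M$ has no nonzero coinvariants under $\SL_3(\ZZ)\subset\GL(V)$, then every
class in ${\mathcal H}(M)$ is represented by a reduced cocycle.

(b) Let $M\subset M'$, and let $c$ be a reduced cocycle with values in $M$. If
$\kappa_c=b\circ\delta$ for an equivariant map $b$ with values in $M'$, then the
class of $c$ in ${\mathcal H}(M')$ is zero.
\end{proposition}

{\em Proof.} (a) The decomposable $7$-cells span the module induced from
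$C_6(\ZZ^3)\otimes C_1(\ZZ)$. By (V2) for $n=3$ and $m=6$, any cochain on them is
the restriction of the coboundary of a cochain supported on the translates of
$C_5(\ZZ^3)\otimes C_1(\ZZ)$.

(b) The decomposable $6$-cells are products of two triangles, or of a $5$-cell of
rank three and a $1$-cell. Since $I_4(\ZZ^3)$ is projective, the cycles form a
direct summand of $I_5(\ZZ^3)$. So $b$ extends to an equivariant cochain $\tilde b$
on the decomposable $6$-cells; extend it by zero to the other $6$-cells. Then
$c':=c-\tilde b\partial$ is reduced, and $\kappa_{c'}=0$ by (\ref{dT}).

Thus $c'$ factors through $\partial I_7(V)$. By Lemma \ref{l:I}, this is the kernel
of the surjection of $I_6(V)$ onto the projective module $I_5(V)$. It is therefore
a direct summand of $I_6(V)$, and $c'$ is a coboundary.
\hfill\qed\medskip

\section{Eisenstein classes and rational functions} \label{s:4}

In this section $k\geq12$ is even, $\nu:=k-4$, and $\chi$ is a nontrivial even
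Dirichlet character modulo $N$.

\subsection{The modules $M^\chi$ and $M^\pol$}

Let $\Xi$ be the set of surjections $\xi:V\to(\ZZ/N\ZZ)^2$. Each $\xi\in\Xi$ labels
a component of $\Hom(V,A)$, which is a copy of $V_\CC^*$. Set
$M_0:=\Sym^\nu V_\CC$ and
$$
M:=\bigoplus_{\xi\in\Xi}M_0\subset R^{\otimes4}.
$$
Let $M^\chi\subset M$ consist of the $(F_\xi)$ with $F_{g\xi}=\chi(\det g)F_\xi$
for all $g\in\GL_2(\ZZ/N\ZZ)$. It is a direct summand of the $\GL(V)$-module $M$.

A nonzero primitive sublattice $W\subset V$ is called {\em $\xi$-null} if
$\xi(W)=0$. It then has rank one or two. Let $M_W$ be the space of rational
functions on $V^*_\CC$ which are homogeneous of degree $\nu$, and whose denominator
is a product of elements of $W$. Set
$$
M_\xi^\pol:=\sum_{W\ \xi\text{-null}}M_W,\qquad
M^\pol:=\bigoplus_{\xi\in\Xi}M^\pol_\xi\subset\cF_4 .
$$

\begin{lemma}\label{l:coinv}
The module $M^\chi$ has no nonzero coinvariants under $\SL_3(\ZZ)$.
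\end{lemma}

{\em Proof.} Write $V=\ZZ^3\oplus\ZZ v$. The coinvariants of $M_0$ under a subgroup
of finite index in $\SL_3(\ZZ)$ are spanned by $v^\nu$. So it suffices to show that
for each $\xi\in\Xi$ and each unit $\lambda$ modulo $N$, there is $g$ of
determinant $\lambda$ such that $g\xi$ lies in the $\SL_3(\ZZ)$-orbit of $\xi$.

We may assume that $N$ is a prime power. Let $A':=\xi(\ZZ^3)$. There is a basis
$w_1,w_2$ of $(\ZZ/N\ZZ)^2$ such that $w_1\in A'$ and $\xi(v)$ is a multiple of
$w_2$. In this basis, $g:=\on{diag}(\lambda,1)$ fixes $\xi(v)$ and preserves $A'$.
Since $A'$ has two generators, any two surjections $\ZZ^3\to A'$ differ by an
element of $\SL_3(\ZZ/N\ZZ)$, which lifts to $\SL_3(\ZZ)$.
\hfill\qed\medskip

\subsection{The forms $E_\xi$}

Let $\cX$ be the space of scalar products on $V_\RR$ up to scaling. We let
$\gamma\in\GL(V_\RR)$ with $\det\gamma=\pm1$ act on its de Rham complex
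$\Omega^\bullet$ by $\gamma\omega:=\det(\gamma)(\gamma^{-1})^*\omega$. A subgroup
$G\subset\GL(V)$ acts properly on $\cX$. Using a partition of unity, $\Omega^q$ is
a retract of a coinduced $G$-module, so it is injective. Hence for any $G$-module
$B$, the cohomology of $\Hom_G(B,\Omega^\bullet)$ is the dual of
$H_\bullet(G,B\otimes\det)$.

Let $f\in S_k$, and let $\tilde f$ be the corresponding function on lattices in
$\CC$, which is homogeneous of degree $-k$. Let $\varpi$ be the contraction of the
standard volume form of $V_\CC^*$ with the Euler field. Let $U\subset V_\RR$ be a
lattice of rank two. Let $F$ be a rational function of degree $\nu$ whose
denominator is a product of elements of $U_\RR$. Since $-k+\nu+4=0$, the expression
$$
\tilde f(\ell(U))\,F(\ell)\,\varpi
$$
is a holomorphic form of top degree on the open subset of ${\mathbb P}(V^*_\CC)$
where $\ell$ is injective on $U_\RR$.

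A point of $\cX$ determines two complex conjugate points $\ell$ of this subset.
They are the linear forms which vanish on the orthogonal complement of $U_\RR$ and
map $U_\RR$ conformally onto $\CC$. Let $\omega_U(F)\in\Omega^3$ be the sum of the
two pull-backs. It is closed, and
\begin{equation}\label{equiv}
\gamma\,\omega_U(F)=\omega_{\gamma U}(\gamma F).
\end{equation}

Fix a generator $\on{vol}$ of $\wedge^4V$. For $\xi\in\Xi$, define
$\pi_\xi\in\wedge^2(V/NV)$ by
$$
\pi_\xi\wedge v\wedge v'=\det(\xi(v),\xi(v'))\on{vol}.
$$
For a primitive $U\subset V$ of rank two, let $\pm\pi_U$ be the generators of
$\wedge^2U$. If $U$ is $\xi$-null, then $\pi_U\equiv\lambda\pi_\xi$ modulo $N$ for
a unit $\lambda$, and we set $c_\xi(U):=\chi(\lambda)$. This is well defined since
$\chi$ is even. Otherwise we set $c_\xi(U):=0$. For $F\in M_0$, define
$$
E_\xi(F):=\sum_Uc_\xi(U)\,\omega_U(F).
$$

The cusp form $\tilde f$ and its derivatives under $\GL_2(\RR)$ are
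$O({\rm covolume}^{-k/2})$. The Grassmannian of planes in $V_\RR$ is compact. So
$\omega_U(F)$ and its derivatives are $O(|\pi_U|^{-k/2})$ on compact subsets of
$\cX$. The $\pi_U$ lie on a quadric in $\ZZ^6$, so there are $O(H^5)$ of them of
norm at most $H$. As $k/2\geq6$, the series converges absolutely to a smooth closed
form.

We have $c_{\xi\gamma^{-1}}(\gamma U)=c_\xi(U)$ for $\gamma\in\GL(V)$, and
$c_{g\xi}=\chi(\det g)^{-1}c_\xi$ for $g\in\GL_2(\ZZ/N\ZZ)$. Therefore
$(F_\xi)\mapsto\sum_\xi E_\xi(F_\xi)$ is $\GL(V)$-equivariant, and it factors
through the projection $M\to M^\chi$. It defines a linear form
$$
{\bf E}_{f,\chi}:{\mathcal H}(M)\to\CC .
$$
The group $\GL(V)$ is transitive on $\Xi$. For the rest of this section we fix
$\xi$ and let $G$ be its stabilizer. By Shapiro's lemma, ${\bf E}_{f,\chi}$
corresponds to the class of $E_\xi\in\Hom_G(M_0,\Omega^3)$.

\subsection{Constant terms}

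Let $\sigma$ be a flag of $\xi$-null lattices. Let $G_\sigma$ be its stabilizer in
$G$, and let $\NN_\sigma$ be the unipotent radical of its stabilizer in
$\GL(V_\RR)$. The group $\NN_\sigma(\ZZ)$ is contained in $G$. For an
$\NN_\sigma(\ZZ)$-equivariant map $\omega$ with values in $\Omega^\bullet$, set
$$
(\av_\sigma\omega)(F):=\int_{\NN_\sigma/\NN_\sigma(\ZZ)}n\,\omega(n^{-1}F)\,dn,
$$
where the measure has total mass one.

We shall use the following consequence of cuspidality. Suppose that a group of
shears fixes a primitive vector of $U$ and preserves $U_\RR$, and acts
nontrivially on $U_\RR$. For $n$ in this group, $\omega_{nU}(F)$ is obtained from
$\omega_U(F)$ by replacing $\tilde f(\ell(U))$ with $\tilde f(\ell(nU))$. So its
mean over a period is the constant term of $f$:
\begin{equation}\label{cusp}
\int\omega_{nU}(F)\,dn=0 .
\end{equation}

\begin{proposition}\label{p:const}
Let $W$ be $\xi$-null. If $W$ has rank one, then $\av_WE_\xi=0$. If $W$ has rank
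two, then $\av_WE_\xi=c_\xi(W)\,\omega_W$.
\end{proposition}

{\em Proof.} Write $V=W\oplus Q$, so that $\NN_W=\Hom(Q,W_\RR)$. By (\ref{equiv}),
the $\NN_W(\ZZ)$-orbit of $U$ contributes $c_\xi(U)J(U)$ to $\av_WE_\xi$, where
$$
J(U):=\int_{\NN_W/{\rm Stab}_{\NN_W(\ZZ)}(U)}\omega_{nU}\,dn .
$$
If $U=W$, then $J(U)=\omega_W$. If $U\cap W$ has rank one, then
$\Hom(Q,(U\cap W)_\RR)$ acts on $U_\RR$ by shears, and $J(U)=0$ by (\ref{cusp}).

Assume that $U\cap W=0$. Let $U'\subset Q$ be the projection of $U$, and let $U''$
be its saturation. Then $U$ is the graph of a map $\mu:U'\to W$. It is primitive
exactly when the induced map $\bar\mu:U''/U'\to W_\QQ/W$ is injective. For fixed
$U'$, the $\NN_W(\ZZ)$-orbits correspond to the finitely many injective maps
$\bar\mu$. These lattices lie in one $\NN_W$-orbit and have the same stabilizer, so
they have the same $J(U)$. It remains to show that $\sum_{\bar\mu}c_\xi(U)=0$.

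Choose an endomorphism $h$ of $W$ whose determinant is prime to $N\cdot[U'':U']$
and satisfies $\chi(\det h)\neq1$. The map $\mu\mapsto h\mu$ permutes the injective
maps $\bar\mu$, and replaces $\pi_U$ by $(h\oplus1)\pi_U$. Since $\xi(W)=0$, the
automorphism $h\oplus1$ of $V/NV$ preserves $\xi$. So it multiplies $\pi_\xi$ by
$\det h$, and $c_\xi(U)$ is multiplied by $\chi(\det h)$. The sum is therefore
zero.
\hfill\qed\medskip

\begin{proposition}\label{p:nonzero}
If $f\neq0$, then ${\bf E}_{f,\chi}\neq0$.
\end{proposition}

{\em Proof.} Suppose that $E_\xi$ is exact, and let $W$ be $\xi$-null of rank two.
By Proposition \ref{p:const}, $\omega_W$ is exact in
$\Hom_{G_W\NN_W}(M_0,\Omega^\bullet)$. Write $V=W\oplus Q$; then
$\SL(W)\subset G_W$. An orbit of $\SL(W_\RR)\ltimes\NN_W$ in $\cX$ has coordinates
$\ell=(1,\tau,\zeta_1,\zeta_2)$, with $\tau$ in the upper half-plane. On this
orbit, for $w\in W$, we have up to sign
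$$
\omega_W(w^\nu)=f(\tau)\,\ell(w)^\nu\,d\tau\,d\zeta_1\,d\zeta_2
+f(-\bar\tau)\,\bar\ell(w)^\nu\,d\bar\tau\,d\bar\zeta_1\,d\bar\zeta_2 .
$$
Contract with the two vector fields which generate $\Hom(Q,\ZZ w)\subset\NN_W$, and
restrict to $\zeta_1=\zeta_2=0$. On $\NN_W$-invariant forms this operation commutes
with the differential. It is $\SL(W)$-equivariant and quadratic in $w$. Hence
$$
w^{k-2}\mapsto f(\tau)\,\ell(w)^{k-2}\,d\tau
+f(-\bar\tau)\,\bar\ell(w)^{k-2}\,d\bar\tau
$$
has zero class in $H^1(\SL(W),(\Sym^{k-2}W_\CC)^*)$. By the Eichler--Shimura
theorem, $f=0$.
\hfill\qed\medskip

\subsection{Extension to rational functions}

Let $\Theta$ be the graph whose vertices are the $\xi$-null lattices $L$ of rank
one and $W$ of rank two, with an edge $(L,W)$ when $L\subset W$. Let $B_\bullet$ be
a $G$-equivariant system of spaces $B_\sigma$, with maps from each edge to its two
ends. We denote its chain complex by
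$$
K(B_\bullet):=\Big[\bigoplus_{(L,W)}B_{L,W}\to
\bigoplus_LB_L\oplus\bigoplus_WB_W\Big].
$$
We use the constant system $M_0$. We also use the system $M_\bullet\supset M_0$
given by $M_L$, $M_W$ and $M_{L,W}:=M_L$. Summation over the vertices maps $K(M_0)$
to $M_0$, and $K(M_\bullet)$ to $M^\pol_\xi$.

\begin{lemma}\label{l:frac}
The map $K(M_\bullet/M_0)\to M_\xi^\pol/M_0$ is a quasi-isomorphism.
\end{lemma}

{\em Proof.} Set $M':=\sum_LM_L$ and $M'_W:=\sum_{L\subset W}M_L$. Partial
fractions (cf.\ \cite{BV}) give
$$
M'/M_0=\bigoplus_LM_L/M_0,\qquad M_\xi^\pol/M'=\bigoplus_WM_W/M'_W.
$$
The first sum is direct because its terms have distinct polar divisors. For the
second one, drop the condition on the degree and localize at the prime ideal
generated by $W$. All $M_L$, and all $M_{W'}$ with $W'\neq W$, then lie in the
localization of $M'_W$. The module $M_W/M'_W$ embeds in its localization: each of
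its elements is killed by a power of this ideal, and it is free over the
polynomial ring of a complement of $W$.

The spaces $M_L$ and $M'_W$ form a subsystem $M'_\bullet$. The complex
$K(M'_\bullet/M_0)$ is the sum over $L$ of the chain complexes of the stars of $L$,
with coefficients in $M_L/M_0$. So it is a resolution of $M'/M_0$. The complex
$K(M_\bullet/M'_\bullet)$ is $M^\pol_\xi/M'$ in degree zero.
\hfill\qed\medskip

\begin{lemma}\label{l:av}
Let $\sigma$ be a vertex or an edge of $\Theta$, and let $B$ be $M_0$ or
$M_\sigma$. Then
$$
\av_\sigma:\Hom_{G_\sigma}(B,\Omega^\bullet)\to
\Hom_{G_\sigma\NN_\sigma}(B,\Omega^\bullet)
$$
is a quasi-isomorphism.
\end{lemma}

{\em Proof.} The map $\av_\sigma$ is a retraction, natural in $B$. So its kernel is
an exact functor of $B$, and we must show that this kernel is acyclic. The group
$\NN_\sigma$ fixes the denominators which occur in $B$. Hence $B$ is an increasing
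union of submodules, on whose successive quotients $\NN_\sigma$ acts trivially. The
limit of a surjective tower of acyclic complexes is acyclic, so we may assume that
$\NN_\sigma$ acts trivially on $B$.

The kernel is then $\Hom_{G_\sigma/\NN_\sigma(\ZZ)}(B,Z^\bullet)$, where
$Z^\bullet$ is the complex of $\NN_\sigma(\ZZ)$-invariant forms with mean zero. By
Nomizu's theorem (\cite{No}), invariant forms compute the cohomology of a compact
nilmanifold, so $Z^\bullet$ is acyclic. It is a bounded complex of injective
$G_\sigma/\NN_\sigma(\ZZ)$-modules, hence contractible.
\hfill\qed\medskip

\begin{theorem}\label{t:ext}
The linear form ${\bf E}_{f,\chi}$ factors through the map
${\mathcal H}(M)\to{\mathcal H}(M^\pol)$.
\end{theorem}

{\em Proof.} For a bounded complex $B$ of $G$-modules, write $h^i(B)$ for the
cohomology of $\Hom_G(B,\Omega^\bullet)$. We must show that $[E_\xi]\in h^3(M_0)$
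comes from $h^3(M^\pol_\xi)$. Equivalently, its coboundary in
$h^4(M^\pol_\xi/M_0)$ must vanish. By Lemma \ref{l:frac}, this space is
$h^4(K(M_\bullet/M_0))$. So it suffices to show that the pull-back of $[E_\xi]$ to
$h^3(K(M_0))$ comes from $h^3(K(M_\bullet))$.

For $B_\bullet=M_0$ or $M_\bullet$, the complex
$\Hom_G(K(B_\bullet),\Omega^\bullet)$ consists of the equivariant families of
elements of $\Hom_{G_\sigma}(B_\sigma,\Omega^\bullet)$. Let
${\mathcal A}(B_\bullet)$ be the analogous complex built from the
$\Hom_{G_\sigma\NN_\sigma}(B_\sigma,\Omega^\bullet)$. In this complex, the map from
a vertex to an edge is restriction followed by averaging. We have
$\av_{L,W}\av_L=\av_{L,W}\av_W=\av_{L,W}$. So the maps $\av_\sigma$ define a
morphism of complexes
$$
\Hom_G(K(B_\bullet),\Omega^\bullet)\to{\mathcal A}(B_\bullet),
$$
natural in $B_\bullet$. It is a quasi-isomorphism by Lemma \ref{l:av}.

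By Proposition \ref{p:const}, the image of $E_\xi$ in ${\mathcal A}(M_0)$ has the
component $c_\xi(W)\omega_W$ at each $W$, and all its other components vanish. Now
$\omega_W$ is defined on the whole of $M_W$, where it is closed and
$G_W\NN_W$-equivariant. For $L\subset W$, the group $\NN_L$ preserves $M_L$ and
acts on $W_\RR$ by shears. So $\av_L(\omega_W|_{M_L})=0$ by (\ref{equiv}) and
(\ref{cusp}), and therefore $\av_{L,W}(\omega_W|_{M_L})=0$. Thus the same
components define a cocycle of ${\mathcal A}(M_\bullet)$, which is the required
extension.
\hfill\qed\medskip

\section{Proof of the main theorem} \label{s:5}

Let $(f_i)$ be a basis of $S_k$, and let $\chi$ run over the nontrivial even
characters modulo $N$. The form ${\bf E}_{f,\chi}$ is linear in $f$, and factors
through the projection onto ${\mathcal H}(M^\chi)$. By Proposition \ref{p:nonzero},
there are classes $c_{i,\chi}\in{\mathcal H}(M^\chi)$ which are dual to the forms
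${\bf E}_{f_i,\chi}$. By Lemma \ref{l:coinv} and Proposition \ref{p:hom}(a), we may
represent them by reduced cocycles. Let ${\mathcal C}$ be the span of these
cocycles; it has dimension $\epsilon(N)\dim S_k$.

For $c\in{\mathcal C}$, the function $\psi:=\psi_{\kappa_c}$ belongs to $\sss$ by
Proposition \ref{p:symb}. By Proposition \ref{p:sym} it gives a symmetry
$\DD_\psi\in\rr_N$, which depends linearly on $c$, has bidegree $(k,4)$, and
commutes with $X$.

Suppose that $\DD_\psi$ normalizes $\bb_N$. We show that $c=0$. We have
$(k-4)\DD_\psi=[d,\DD_\psi]\in\bb_N$. By Lemma \ref{l:b}, $\psi$ is a linear
combination of brackets of four functions $\varphi_j$, each of which is an even
element of $R$ or is equal to $e/u^2$. We may take the $\varphi_j$ homogeneous, of
total degree $\nu$. By (\ref{br}), $\kappa_c=b\circ\delta$, where $b$ is
equivariant and its values are linear combinations of functions
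$$
\varphi_1(v_1)\varphi_2(v_2)\varphi_3(v_3)\varphi_4(v_4),\qquad
(v_j)\text{ a basis of }V.
$$
Since $\kappa_c$ is supported on the components labelled by $\Xi$, we may replace
the values of $b$ by zero on the other components. On the component $\xi\in\Xi$,
the above product vanishes unless $\xi(v_j)=0$ whenever $\varphi_j=e/u^2$. These
$v_j$, if there are any, then span a $\xi$-null lattice. So $b$ takes values in
$M^\pol$.

By Proposition \ref{p:hom}(b), the class of $c$ vanishes in ${\mathcal H}(M^\pol)$.
By Theorem \ref{t:ext}, it is annihilated by all the ${\bf E}_{f_i,\chi}$. Hence
$c=0$.

This proves the first assertion of the theorem. The second one follows, since the
normalizer of $\bb_N$ is bigraded and $S_k\neq0$ for infinitely many $k$.
\hfill\qed\medskip

\begin{remark}
The operator $\ad\Delta_0$ lowers the first degree, so it is locally nilpotent on
$\rr_N$. Hence $\rr_N/\bb_N$ contains, in total degree $k+4$, at least
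$\epsilon(N)\dim S_k$ copies of the irreducible $\mathfrak{sl}_2$-module of
dimension $k-3$. The definitions of $\rr_N$ and $\bb_N$ make sense over $\QQ$, and
the theorem holds over $\QQ$ by extension of scalars.
\end{remark}

\begin{remark}
The form $E_\xi$ can also be defined for the trivial character. In that case the
sums $\sum_{\bar\mu}c_\xi(U)$ in the proof of Proposition \ref{p:const} have
nonnegative terms and do not cancel. So the proof of Theorem \ref{t:ext} does not
apply, and it gives no information on the levels $N=1,2,3,4,6$.
\end{remark}

\end{document}
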